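\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
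\newcommand{\cV}{\mathcal V}
\newcommand{\sX}{\mathscr X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}

\title[A short proof of blowup for the Landau equation]{A short proof of finite time blowup for the Landau equation with very hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bedrossian, Chen, Gualdani, Ji, Vicol and Yang proved that the inhomogeneous Landau equation with $\g\in(\sqrt3,2]$ has smooth positive solutions which stay bounded, lose all H\"older regularity in finite time, and follow a self-similar implosion of the compressible Euler equations. We give a short proof of their theorem. It rests on one weighted energy estimate with spatial derivatives only, carried out on a Hermite--Galerkin truncation, and on Brouwer's fixed point theorem. The initial datum is an exact local Maxwellian. Up to the blowup time, the solution stays within $O(\e)$ of the Maxwellian of a fixed Euler flow, where $\e$ is the Knudsen number.
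\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Landau equation for a distribution $f(t,x,v)\ge0$ with $x,v\in\R^3$,
\begin{equation}\label{eq:landau}
\pa_tf+v\cdot\na_xf=\frac1\e Q(f,f).
\end{equation}
Here $\e>0$ is the Knudsen number, and
\[
Q(f,g)=\dv_v\big(A[f]\na_vg-g\dv_vA[f]\big),\qquad A[f]=\Phi*f,\qquad
\Phi(v)=\frac{|v|^\g}{8\pi}\big(|v|^2\mathrm{Id}-v\otimes v\big).
\]
For small $\e$ one expects $f$ to be close to a local Maxwellian
\[
\cM_{\rho,u,\Theta}=\rho\,(2\pi\Theta)^{-3/2}\exp\big(-|v-u|^2/(2\Theta)\big)
\]
whose parameters solve the Euler equations of a monatomic gas. Shao, Wang, Wei and Zhang \cite{SWWZ} constructed smooth self-similar imploding solutions of those equations. Bedrossian, Chen, Gualdani, Ji, Vicol and Yang \cite{BCGJVY} showed that for $\g\in(\sqrt3,2]$ a solution of \eqref{eq:landau} can follow such an implosion all the way to the singular time. Our aim is a short and complete proof of that theorem.

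\subsection{Main result}
Write $(\varrho,\mathsf m,\mathsf e)=\int f\,(1,v,|v|^2)\,dv$ for the hydrodynamic fields of $f$. The case $\mathsf n=16$ of the following statement is \cite[Theorem 1.1]{BCGJVY}; see also Remark \ref{rem:energy}.

\begin{theorem}\label{thm:main}
Let $\g\in(\sqrt3,2]$, let $(\bar\rho,\bar U,\bar\Theta,r)$ be a profile of \cite{SWWZ} with $r>(\g+3)/(\g+2)$, and let $\mathsf n\ge0$ be an integer. There is $\e_*>0$ such that for every $0<\e\le\e_*$, equation \eqref{eq:landau} has a strictly positive solution $f\in C^\infty([0,1)\times\R^6)$ with the following properties.

The datum $f_{\rm in}=f(0)$ is a local Maxwellian with $f_{\rm in}\le Ce^{-c|v|^2}$, and for large $|x|$ it equals a fixed Maxwellian at rest. In particular $\varrho_{\rm in}$ lies between two positive constants, $\mathsf m_{\rm in}$ has compact support, and $\varrho_{\rm in},\mathsf e_{\rm in}$ are constant outside a compact set. Moreover:
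\begin{enumerate}[\upshape(a)]
\item $\sup_{t<1}\|f(t)\|_{L^\infty}<\infty$. For every $v\in\R^3$ and every $\alpha>0$,
\[
\|f(t,\cdot,v)\|_{C^\alpha}\to\infty\quad\text{and}\quad\sup_{|x|\le(1-t)^{1/r}}|\na_xf(t,x,v)|\to\infty\qquad\text{as }t\to1^-.
\]
For $x\ne0$, $v\in\R^3$ and multi-indices with $|\alpha|+|\beta|\le\mathsf n$, we have $\sup_{t<1}|\pa_x^\alpha\pa_v^\beta f(t,x,v)|<\infty$.
\item For all $X,V\in\R^3$,
\[
\lim_{t\to1^-}f\big(t,(1-t)^{\frac1r}X,(1-t)^{-\frac{r-1}r}V\big)=\cM_{\bar\rho,\bar U,\bar\Theta}(X,V).
\]
\item For all $X\in\R^3$, with the fields evaluated at $(t,(1-t)^{1/r}X)$,
\[
\lim_{t\to1^-}\Big((1-t)^{\frac{3(r-1)}r}\varrho,\ (1-t)^{\frac{4(r-1)}r}\mathsf m,\ (1-t)^{\frac{5(r-1)}r}\mathsf e\Big)
=\big(\bar\rho,\ \bar\rho\bar U,\ 3\bar\rho\bar\Theta+\bar\rho|\bar U|^2\big)(X).
\]
Thus $\varrho(t,0)$, $\mathsf e(t,0)$ and $\sup_{|x|\le(1-t)^{1/r}}|\mathsf m(t,x)|$ all tend to infinity.
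\end{enumerate}
\end{theorem}

\begin{remark}[The energy at spatial infinity]\label{rem:energy}
As printed, \cite[Theorem 1.1]{BCGJVY} also says that $\mathsf e_{\rm in}(x)\to0$ as $|x|\to\infty$. This is a slip, since it contradicts the other properties of the datum. If $f_{\rm in}\le C$ and $\varrho_{\rm in}\ge c$, then at least half of the mass lies outside a fixed ball in $v$, so $\mathsf e_{\rm in}$ is bounded below. The energy of the datum built in \cite{BCGJVY} tends to a positive constant, as ours does. The later Boltzmann analogue \cite[Theorem 1.1]{CGJSY} asserts decay of the momentum only.
\end{remark}

\begin{remark}[Rate and scope]
The proof gives $|f-\cM_{\rho,u,\Theta}|\le C\e$ on $[0,1)\times\R^6$, for an Euler solution $(\rho,u,\Theta)$ that does not depend on $\e$. No symmetry is imposed on $f$. We construct one datum for each $\e$, which is what the theorem asserts. We do not describe the finite codimension set of data discussed in the remarks of \cite{BCGJVY}.
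\end{remark}

\begin{remark}[What is quoted]
Apart from textbook facts, we use two results without proof: the existence of the Euler profile (Theorem \ref{thm:profile}) and the coercivity of the Landau operator linearized at a global Maxwellian (Theorem \ref{thm:guo}). Both are also inputs of \cite{BCGJVY}. No result of \cite{BCGJVY} and no stability theorem for the Euler profile is used.
\end{remark}

\subsection{Related work}

\subsubsection{Regularity and singularities for collisional kinetic equations}
The homogeneous Landau equation has global smooth solutions \cite{DV,GS}, and so does the inhomogeneous equation near a global Maxwellian \cite{Guo}. The idea of lifting an Euler implosion was first carried out in \cite{BCGJVY}, and we keep its overall strategy. Collisions damp the microscopic part of the perturbation, including the cubic velocity terms created by transport. The macroscopic part obeys the linearized Euler equations, which have finitely many unstable directions.

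The strategy has since been extended to the cutoff Boltzmann equation by Jiang, Shao, Wei, Zhang and Zhou \cite{JSWZZ}, and to the non-cutoff equation by Chen, Gualdani, Ji, Sun and Yang \cite{CGJSY}. Both papers rely on the linear Euler theory of \cite{BCGJVY}. Three devices used below already appear in \cite{JSWZZ}. These are an exact Euler background obtained by solving backward from the singular time, the use of the normalized velocity as an independent variable (see also \cite{FR}), and a joint top order estimate for the macroscopic and microscopic parts. Obstructions to lifting for smaller $\g$ are proved in \cite{GHS}, and singular homoenergetic solutions are found in \cite{CGN}.

\subsubsection{Implosion for the compressible Euler equations}
Smooth implosions were discovered by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}; see also \cite{BCG,SWWZ}. From \cite{MRRS} we take the principle that repulsivity of the profile damps high derivatives, and the use of Brouwer's theorem to select the data. The angular repulsivity condition, which lets us drop radial symmetry, comes from \cite{CGSS}. We treat the unstable modes with the classical Lyapunov--Perron formula, as do \cite{CCSV,BCGJVY}.

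\subsubsection{Hydrodynamic limits}
Subtracting the first Hilbert or Chapman--Enskog term is standard in the Euler limit before the singular time; see \cite{Caf}, and \cite{DYY} for the Landau equation. Hermite truncation in the local frame goes back to Grad \cite{Grad}; see \cite{CFL} for hyperbolic versions.

\medskip\noindent\textbf{Organization.}
Section \ref{sec:setup} sets up the problem and outlines the proof. Section \ref{sec:euler} constructs the Euler background. Section \ref{sec:macro} contains the linear transport estimates and Section \ref{sec:coll} the collision estimates. In Section \ref{sec:blowup} we reduce Theorem \ref{thm:main} to an existence statement and solve the truncated problem. Section \ref{sec:reg} removes the truncation and proves positivity.

\section{The ansatz and outline of the proof}\label{sec:setup}

\subsection{Local Maxwellians and the Euler equations}
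Let $\kappa=5/3$ and $\mu(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. We describe an isentropic flow by its velocity $u$ and its thermal speed $\theta>0$, so that $\Theta=\theta^2$ and $\rho=\kappa^{3/2}\theta^3$. The Euler equations read
\begin{equation}\label{eq:euler}
\pa_t\theta+u\cdot\na\theta+\tfrac13\theta\dv u=0,\qquad \pa_tu+u\cdot\na u+5\theta\na\theta=0,
\end{equation}
and $\cM_{\rho,u,\Theta}=\kappa^{3/2}\mu((v-u)/\theta)$. The solution $(u,\theta)$ is chosen in Lemma \ref{lem:background}. We set
\begin{equation}\label{eq:ell}
\ell=\theta^{-\frac1{r-1}},\qquad a=(\g+2)r-(\g+3),\qquad \nu=\kappa^{3/2}\e^{-1}\theta^{\g+3}=\kappa^{3/2}\e^{-1}\ell^{-r-a}.
\end{equation}
The hypothesis on $r$ says that $a>0$. Also $a\le4r-5<1$, because $r<3-\sqrt3$.

\subsection{Decomposition of the perturbation}
Write
\begin{equation}\label{eq:ansatz}
v=u+\theta\xi,\qquad f(t,x,v)=\kappa^{3/2}F(t,x,\xi),\qquad F=\mu+\sqrt\mu\,g .
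\end{equation}
From now on $(t,x,\xi)$ are the independent variables, $v$ stands for $u+\theta\xi$, and $\na=\na_x$. By the chain rule, \eqref{eq:euler} and the homogeneity of $\Phi$, equation \eqref{eq:landau} becomes
\begin{equation}\label{eq:F}
\pa_tF+v\cdot\na F-H\cdot\na_\xi F=\nu Q(F,F),\qquad H=-5\na\theta+\xi\cdot\na u+\big(\xi\cdot\na\theta-\tfrac13\dv u\big)\xi .
\end{equation}
Let $Z=\xi/2-\na_\xi$ and $Z^*=\xi/2+\na_\xi$, so that $\na_\xi(\sqrt\mu\,g)=-\sqrt\mu\,Zg$. Define
\[
\cT=v\cdot\na+H\cdot Z,\qquad \Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu\,g,\sqrt\mu\,h),\qquad Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu).
\]
Then \eqref{eq:F} is equivalent to
\begin{equation}\label{eq:g}
\pa_tg+\cT g+\nu Lg-\nu\Gamma(g,g)=-\cE,
\end{equation}
where
\[
\cE=(H\cdot\xi)\sqrt\mu=\Big(\na u:\big(\xi\otimes\xi-\tfrac13|\xi|^2\mathrm{Id}\big)+(|\xi|^2-5)\,\xi\cdot\na\theta\Big)\sqrt\mu .
\]
Let $P$ be the orthogonal projection of $L^2_\xi$ onto $\cK=\operatorname{span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}\sqrt\mu$. We call $Pg$ the macroscopic part of $g$ and $g^\perp=g-Pg$ its microscopic part. The conservation laws give $P\Gamma(g,g)=0$ and $PL=0$, and a computation of Gaussian moments gives $P\cE=0$. Note that $L$, $\Gamma$ and $P$ do not depend on $(t,x)$.

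\subsection{Functional spaces}
We write $\ang{\cdot,\cdot}$ and $|\cdot|_2$ for the inner product and norm of $L^2_\xi$. For $\zeta\in\R^3$ and a function $g(\xi)$, set
\[
[\zeta]^2=\ang\xi^\g\big(|\zeta|^2+|\xi\times\zeta|^2\big),\qquad |g|_\s^2=\int\big([\na_\xi g]^2+\ang\xi^{\g+2}g^2\big)\,d\xi ,
\]
and let $|\cdot|_{-\s}$ be the dual norm. Then $|g|_{-\s}\le|g|_2\le|g|_\s$, and the three norms are equivalent on $\cK$. Since $\xi\times\xi=0$ and $\g\ge1$,
\begin{equation}\label{eq:vel}
|\ang\xi g|_2^2+\int\big([Zg]^2+[Z^*g]^2\big)d\xi\les|g|_\s^2,\qquad |\xi^\beta Z_jg|_{-\s}\les|g|_\s\quad\text{for }|\beta|\le2 .
\end{equation}
For the second bound, use $\ang\xi^2\le\ang\xi^{\g/2}\ang\xi^{\g/2+1}$.

A function $\phi(t,x)$ belongs to the class $S^m$ if $|\pa_t^i\na^j\phi|\les_{i,j}\ell^{m-ri-j}$ for all $i,j\ge0$. At a fixed time, for $h=h(x,\xi)$ and $\bullet\in\{2,\s,-\s\}$, we set
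\begin{equation}\label{eq:norm}
\|h\|_{k,b,\bullet}^2=\sum_{j\le k}\int\ell^{2j-2b-3}|\na^jh|_\bullet^2\,dx ,
\end{equation}
and we omit $\bullet$ when it is $2$. Here $\na^jh$ is the tensor of all $\pa_{i_1}\cdots\pa_{i_j}h$. This norm is adapted to functions of size $\ell^b$ that vary on the length scale $\ell$.

The Hermite functions $\psi_\beta=Z^\beta\sqrt\mu/\sqrt{\beta!}$ form an orthonormal basis of $L^2_\xi$. Let $\cV_N$ be the span of those with $|\beta|\le N$, and let $\pi_N$ be the orthogonal projection onto it. We always take $N\ge3$. The operator $Z^{*\beta}Z^\beta$ is diagonal in this basis, and $\xi=Z+Z^*$, $2\na_\xi=Z^*-Z$. This gives the standard facts
\begin{equation}\label{eq:hermite}
Z^{*\beta}Z^\beta\pi_N=\pi_NZ^{*\beta}Z^\beta,\qquad \sum_{|\beta|\le n}|Z^\beta g|_2\asymp_n\sum_{|\beta|+|\beta'|\le n}|\xi^{\beta'}\pa_\xi^\beta g|_2 .
\end{equation}
In particular $|Z^\beta\pi_Ng|_2\le|Z^\beta g|_2$. Finally, $\sX$ is the Fr\'echet space of functions $g(x,\xi)$ with $\pa_x^\alpha Z^\beta g\in L^2(\R^6)$ for all $\alpha,\beta$.

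\subsection{Steps of the proof}
Near a point $(t,x)$, the Euler flow varies on the length scale $\ell$ and the time scale $\ell^r$. By \eqref{eq:ell}, the local Knudsen number is $\e\ell^a$. We look for a solution of \eqref{eq:g} with
\[
\sup_{t<1}\|g(t)\|_{k,b}\les\e,\qquad a/2<b<a .
\]
Since $\ell$ is bounded and vanishes at the singular point, this one bound gives both smallness everywhere and convergence to the profile.

\smallskip\noindent\emph{Step 1. Transport.} For a suitable inner product, the quadratic form of $\pa_t+\cT$ is bounded with no loss of derivatives. On macroscopic functions it is coercive, up to an $L^2$ term in a core $|x|\le R_0(1-t)^{1/r}$. The coupling of $Pg$ with $g^\perp$ then needs only the Cauchy--Schwarz inequality (Proposition \ref{prop:transport}).

\smallskip\noindent\emph{Step 2. Unstable directions.} The same estimate with $b$ replaced by $a$ shows that the linearized Euler flow is quasi-compact. So the core term is controlled by a finite dimensional choice of data (Proposition \ref{prop:select}).

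\smallskip\noindent\emph{Step 3. The nonlinear estimate.} We remove $\cE$ with a Chapman--Enskog corrector of size $\e\ell^a$. What is left of the forcing is square integrable in time because $b<a$. The quadratic term is absorbed by the dissipation because $b>a/2$ (Lemma \ref{lem:energy}).

\smallskip\noindent\emph{Step 4. Existence.} We work with the projection of \eqref{eq:g} onto $\cV_N$, which is a semilinear symmetric hyperbolic system. Brouwer's theorem selects its data (Proposition \ref{prop:galerkin}). Velocity regularity then follows from a differential inequality at each fixed $x$, and we let $N\to\infty$.

\subsubsection{Comparison with \cite{BCGJVY}}
That proof uses two spatial weights, two levels of regularity, and mixed derivatives in $(x,v)$ that do not commute with the macroscopic projection. Here the choice of $b$ removes the second weight, the corrector removes the second level, and the variable $\xi$ removes the commutators. We also need no separate cancellation for cross terms, no explicit compact perturbation, no regularity of unstable eigenfunctions, no contraction estimate, and no local well-posedness theory for the Landau equation.

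\subsection{Notation and choice of the parameters}
The parameters are fixed in the order
\[
(\delta,R_0,k_0)\rightsquigarrow k\rightsquigarrow(b,Y)\rightsquigarrow K\rightsquigarrow\e .
\]
Constants $c,C>0$ and those implied by $\les,\asymp$ never depend on $N$. Unless indicated, they do not depend on $\e$ or $t$. We use the classical theory of symmetric hyperbolic systems \cite{Kato,Majda}: smooth solutions exist locally, are unique, propagate at finite speed, depend continuously on the data, and continue as long as their $H^3$ norm stays bounded.

\section{Properties of the Euler background and of the weighted norms}\label{sec:euler}

\subsection{The Euler profile and its modification}

\begin{theorem}[{\cite[Theorem 1.1]{SWWZ}}]\label{thm:profile}
For a sequence of exponents $r\in(1,3-\sqrt3)$ tending to $3-\sqrt3$, there are a smooth radial vector field $\bar U$ and a smooth radial function $\bar\theta$ on $\R^3$ such that
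\[
(u_*,\theta_*)(t,x)=(1-t)^{\frac1r-1}(\bar U,\bar\theta)\big(x/(1-t)^{1/r}\big)
\]
solves \eqref{eq:euler}. They satisfy $\bar\theta\asymp\ang X^{1-r}$ and $|\na^j\bar U|+|\na^j\bar\theta|\les_j\ang X^{1-r-j}$. For some $\eta\in(0,1)$ and all unit vectors $\zeta$,
\begin{equation}\label{eq:rep0}
\zeta\cdot(\na\bar U)\zeta-\sqrt\kappa\,|\na\bar\theta|\ge-(1-\eta)/r .
\end{equation}
\end{theorem}

In the notation of \cite{SWWZ}, $\bar U=\mathbf U_E/r$ and $\sqrt\kappa\,\bar\theta=S_E/(3r)$. The symmetric matrix $\na\mathbf U_E$ has eigenvalues $U_E'$ and $U_E/|X|$, so \eqref{eq:rep0} combines the radial and angular repulsivity inequalities of that theorem. The profile in Theorem \ref{thm:main} is $\bar\rho=\kappa^{3/2}\bar\theta^3$, $\bar\Theta=\bar\theta^2$. Put $\ell_*=((1-t)^{2/r}+|x|^2)^{1/2}$.

\begin{lemma}\label{lem:background}
For every large $R$ there is a smooth solution $(u,\theta)$ of \eqref{eq:euler} on $[0,1)\times\R^3$ which equals $(u_*,\theta_*)$ for $|x|\le2R$ and $(0,R^{1-r})$ for $|x|\ge6R$. With constants independent of $R$,
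\begin{gather}
\ell\asymp\min(\ell_*,R),\qquad u,\theta\in S^{1-r},\qquad \ell^m\in S^m\quad(m\in\R),\label{eq:symbols}\\
(1-t)\big(\zeta\cdot(\na u)\zeta-\sqrt\kappa\,|\na\theta|\big)\ge-(1-\eta)/r\qquad(|\zeta|=1).\label{eq:rep}
\end{gather}
These estimates also hold for $(u,\theta)=(u_*,\theta_*)$, which we call the case $R=\infty$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:profile} gives $\theta_*\asymp\ell_*^{1-r}$ and the case $i=0$ of $|\pa_t^i\na^j(u_*,\theta_*)|\les\ell_*^{1-r-ri-j}$. The other cases follow from \eqref{eq:euler} by induction on $i$. With the chain rule and \eqref{eq:rep0}, this settles $R=\infty$. It also shows that $(u_*,\theta_*)$ extends smoothly to $t=1$ away from $x=0$.

Choose smooth data at $t=1$, with $\theta>0$, equal to $(u_*,\theta_*)(1)$ for $1\le|x|\le4$ and to $(0,1)$ for $|x|\ge5$. The system \eqref{eq:euler} is symmetric hyperbolic in $(u,\sqrt{15}\,\theta)$, so we can solve it backward on a short interval $[1-T_0,1]$. If $T_0$ is small, the solution equals $(u_*,\theta_*)$ for $2\le|x|\le3$ and $(0,1)$ for $|x|\ge6$. Replace it by $(u_*,\theta_*)$ for $|x|\le2$. The result $(u^\sharp,\theta^\sharp)$ satisfies \eqref{eq:symbols} on $[1-T_0,1)$ with $R=1$. For $R^{-r}\le T_0$ set
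\[
(u,\theta)(t,x)=R^{1-r}(u^\sharp,\theta^\sharp)\big(1-R^{-r}(1-t),\,x/R\big).
\]
This scaling preserves \eqref{eq:euler}, the solution $(u_*,\theta_*)$, and the constants in \eqref{eq:symbols}. For $|x|\le2R$, \eqref{eq:rep} is \eqref{eq:rep0}. For $|x|\ge2R$ its left side is $O(R^{-r})$, so it holds when $R$ is large.
\end{proof}

\subsection{Functional inequalities}

\begin{lemma}\label{lem:norms}
The following estimates hold for each of the three norms \eqref{eq:norm}.
\begin{enumerate}[\upshape(i)]
\item $\|\phi h\|_{k,b+m}\les\|h\|_{k,b}$ for $\phi\in S^m$, and $\|\na h\|_{k-1,b-1}\le\|h\|_{k,b}$. If $R<\infty$ and $b'\le b$, then $\|h\|_{k,b'}\les_R\|h\|_{k,b}$.
\item $|\na^jh(x)|_\bullet\les\ell^{b-j}\|h\|_{k,b}$ for $j\le k-2$.
\item $\|h\|_{k-1,b}\le\lambda\|\na^kh\|_{0,b-k}+C_\lambda\|h\|_{0,b}$ for every $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Leibniz rule and $\ell\les R$. Since $\na\ell$ is bounded, $\ell\asymp\ell(x)$ on a ball of radius $c\ell(x)$ about $x$. The rescaled embedding $H^2\subset L^\infty$ on that ball gives (ii). For (iii), let $I_j=\|\na^jh\|_{0,b-j}$. One integration by parts gives $I_j^2\les I_{j-1}(I_j+I_{j+1})$ for $j\ge1$. Hence $I_j\le\lambda I_{j+1}+C_\lambda I_{j-1}$, and (iii) follows by induction.
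\end{proof}

The field $H$ is a quadratic polynomial in $\xi$ with coefficients in $S^{-r}$. So (i) and \eqref{eq:vel} give
\begin{equation}\label{eq:Tbound}
\|\cT h\|_{k-1,b-r,-\s}\les\|h\|_{k,b,\s}.
\end{equation}

\section{Linear stability estimates: transport and the macroscopic part}\label{sec:macro}

\subsection{A weighted coercivity estimate}
Given $\delta\in(0,1)$ and $K\ge1$, define
\begin{equation}\label{eq:inner}
\begin{gathered}
\tau=1-t+\delta\ell^r,\qquad w_j=\tau^{1+2j/r}\ell^{-2b-3-r},\\
(h,h')_t=\int\big(w_k\ang{\na^kh,\na^kh'}+Kw_0\ang{h,h'}\big)\,dx .
\end{gathered}
\end{equation}
Since $1-t\les\ell^r$, we have $\delta\ell^r\le\tau\les\ell^r$. So $(h,h)_t\asymp\|h\|_{k,b}^2$ by Lemma \ref{lem:norms}(iii), with constants depending on $\delta$ and $K$. The bounded factor $\tau/\ell^r$ in $w_0$ produces damping far from the origin, in the manner of Alinhac's ghost weight \cite{Al}. Set
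\[
\cQ_j(h)=\int\Big(w_j\ang{\na^j\cT h,\na^jh}-\tfrac12\pa_tw_j\,|\na^jh|_2^2\Big)dx,\qquad \cQ=\cQ_k+K\cQ_0 .
\]
For time dependent $h$ we then have
\begin{equation}\label{eq:identity}
\frac12\frac d{dt}(h,h)_t+\cQ(h)=\big((\pa_t+\cT)h,h\big)_t .
\end{equation}
The \emph{core} is the set $\Omega=\{(t,x):|x|\le R_0(1-t)^{1/r}\}$.

\begin{proposition}\label{prop:transport}
There exist $\delta$, $k_0\ge3$ and $R_0>r\sup(|\bar U|+\sqrt\kappa\,\bar\theta)$ with the following property. Let $R\in\{R_0,\infty\}$, $k\ge k_0$ and $b\in[0,1]$, and let $K$ be large in terms of $k$. Then
\begin{equation}\label{eq:transport}
\cQ(h)\ge c\|Ph\|_{k,b+r/2}^2-C\|h^\perp\|_{k,b+r/2,\s}^2-C\|\one_\Omega Ph\|_{0,b+r/2}^2
\end{equation}
for all $t\in[0,1)$ and all $h\in\sX$, with compact support in $x$ if $R=\infty$.
\end{proposition}

\begin{proof}
We abbreviate $\|\cdot\|_{(j)}=\|\cdot\|_{j,b+r/2,\s}$.

\smallskip\noindent\textbf{Boundedness.}
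For $j\in\{0,k\}$, the Leibniz rule and one integration by parts give
\begin{equation}\label{eq:Qj}
\begin{aligned}
\cQ_j(h)={}&\int w_j\Big\langle\Big(H\cdot Z-\tfrac12\dv_xv-\tfrac12(\pa_t+v\cdot\na)\log w_j\Big)\na^jh,\na^jh\Big\rangle dx\\
&+j\sum_{i,l}\int w_j\big\langle\pa_iv_l\,\pa_l\na^{j-1}h,\pa_i\na^{j-1}h\big\rangle\,dx+\mathcal R_j .
\end{aligned}
\end{equation}
Here $\mathcal R_0=0$, and $\mathcal R_k$ collects the terms with at least two derivatives on $v$ or at least one on $H$. By \eqref{eq:vel} and \eqref{eq:symbols},
\begin{equation}\label{eq:Qbound}
|\mathcal R_k|\les\|h\|_{(k-1)}\|h\|_{(k)},\qquad|\cQ(h)|\les\|h\|_{(k)}^2 .
\end{equation}

\smallskip\noindent\textbf{Macroscopic functions.}
In this step $C_0$ denotes a constant independent of $\delta,j,b,R$. Write elements of $\cK$ in orthonormal coordinates as
\[
W=\Big(p\,\frac{|\xi|^2}{\sqrt{15}}+q\cdot\xi+\varsigma\,\frac{|\xi|^2-5}{\sqrt{10}}\Big)\sqrt\mu .
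\]
Since $\int\xi_i\xi_l|\xi|^2\mu\,d\xi=5\delta_{il}$,
\begin{equation}\label{eq:acoustic}
\ang{\xi_lW,W'}=\sqrt\kappa\,(pq_l'+p'q_l).
\end{equation}
Let $h=W$ take values in $\cK$. We have $|(\pa_t+v\cdot\na)\ell^r|\les\ang\xi$, and therefore
\[
-\tfrac12(\pa_t+v\cdot\na)\log w_j=\Big(\frac12+\frac jr\Big)\frac{1+O(\delta\ang\xi)}\tau+O(\ell^{-r}\ang\xi).
\]
So the first integrand in \eqref{eq:Qj} is at least
\[
w_j\Big[\Big(\frac12+\frac jr\Big)\frac{1-C_0\delta}\tau-C_0\ell^{-r}\Big]|\na^jW|_2^2 .
\]

For the second integral, let $W'$ be a component of $\na^{k-1}W$, with coordinates $(p,q,\varsigma)$. By \eqref{eq:acoustic}, it contributes
\[
k\sum_{i,l}\int w_k\Big(\pa_iu_l\ang{\pa_lW',\pa_iW'}+\sqrt\kappa\,\pa_i\theta\,(\pa_lp\,\pa_iq_l+\pa_ip\,\pa_lq_l)\Big)dx .
\]
With $\phi=w_k\pa_i\theta$, two integrations by parts give
\[
\int\phi\,(\pa_ip\,\pa_lq_l-\pa_lp\,\pa_iq_l)\,dx=\int p\,(\pa_l\phi\,\pa_iq_l-\pa_i\phi\,\pa_lq_l)\,dx=O\big(\|W\|_{(k-1)}\|W\|_{(k)}\big).
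\]
Up to this error we may replace $\pa_ip\,\pa_lq_l$ by $\pa_lp\,\pa_iq_l$. Now $2|\sum\pa_i\theta\,\pa_lp\,\pa_iq_l|\le|\na\theta||\na W'|_2^2$. Moreover \eqref{eq:rep} and $|\na u|+|\na\theta|\les\ell^{-r}$ give
\[
\tau\big(\zeta\cdot(\na u)\zeta-\sqrt\kappa\,|\na\theta|\big)\ge-\frac{1-\eta}r-C_0\delta\qquad(|\zeta|=1).
\]
Fix $\delta=\eta/(8C_0+8)$. Since $1<r<2$,
\[
\Big(\frac12+\frac jr\Big)(1-C_0\delta)-j\Big(\frac{1-\eta}r+C_0\delta\Big)\ge\frac{1+j\eta}4 .
\]
Adding the two contributions, we obtain
\begin{equation}\label{eq:Qlower}
\cQ_j(W)\ge\int w_j\Big(\frac{1+j\eta}{4\tau}-C_0\ell^{-r}\Big)|\na^jW|_2^2\,dx-C\,\one_{j=k}\|W\|_{(k-1)}\|W\|_{(k)} .
\end{equation}

\smallskip\noindent\textbf{Choice of $k_0$, $R_0$ and $K$.}
Since $\tau\les\ell^r$, we can fix $k_0$ so that for $j=k\ge k_0$ the coefficient in parentheses in \eqref{eq:Qlower} is at least $\ell^{-r}$ everywhere. Outside $\Omega$ we have $\ell\gtrsim R_0(1-t)^{1/r}$ by \eqref{eq:symbols}. Fix $R_0$ so large that $\tau\le2\delta\ell^r$ there. Then for $j=0$ the coefficient is at least $\ell^{-r}$ outside $\Omega$. With Lemma \ref{lem:norms}(iii), we conclude that
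\[
\cQ_k(W)\ge c\|W\|_{(k)}^2-C\|W\|_{(0)}^2,\qquad \cQ_0(W)\ge c\|W\|_{(0)}^2-C\|\one_\Omega W\|_{(0)}^2 .
\]
For large $K$ this gives \eqref{eq:transport} when $h=Ph$. For general $h$, polarization of \eqref{eq:Qbound} gives
\[
\cQ(h)\ge\cQ(Ph)-C\|Ph\|_{(k)}\|h^\perp\|_{(k)}-C\|h^\perp\|_{(k)}^2,
\]
and Young's inequality finishes the proof.
\end{proof}

\subsection{Semigroup estimates and the unstable directions}
From now on we fix
\[
k=\max(k_0+1,\ \mathsf n+6),
\]
and the background is the one with $R=R_0$ unless we say otherwise. By \eqref{eq:acoustic}, the operator $\pa_t+P\cT$ on $\cK$-valued functions is symmetric hyperbolic. It is the linearized Euler operator. Let $\cG$ be the Hilbert space of $\cK$-valued functions $G(t,x)$ with
\[
\|G\|_\cG^2=\int_0^1\|G(t)\|_{k-1,b-r/2}^2\,dt<\infty .
\]

\begin{proposition}\label{prop:select}
There exist $b\in(a/2,a)$, a finite dimensional space $Y\subset C_c^\infty(\R^3;\cK)$ and a bounded linear map $\Lambda:\cG\to Y$ with the following property. Let $G\in\cG$ and $T<1$. Let $W$ be a smooth $\cK$-valued function with
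\[
\pa_tW+P\cT W=G\quad\text{in }\Omega\cap\{t\le T\},\qquad W(0)=\Lambda G .
\]
Then $\int_0^T\|\one_\Omega W\|_{0,b+r/2}^2\,dt\les\|G\|_\cG^2$, uniformly in $T$.
\end{proposition}

\begin{proof}
The two backgrounds agree for $|x|\le2R_0$, and we will only use the values of $G$ in that region. So we work with $R=\infty$. Let $1-t=e^{-rs}$, $X=e^sx$ and $\widetilde W(s,X)=W(t,x)$. The core becomes the cylinder over $B=\{|X|\le R_0\}$, and the equation becomes autonomous:
\[
\pa_s\widetilde W=\cL\widetilde W+re^{-rs}G,\qquad \cL=-X\cdot\na-rP\cT|_{t=0}.
\]
Let $\cH$ be the completion of $C_c^\infty(\R^3;\cK)$ in the norm $\|\cdot\|_{k-1,a}$ at $t=0$. Since $\ell(t,x)=e^{-s}\ell(0,X)$, we have for every $b$
\begin{equation}\label{eq:scaling}
\|W(t)\|_{k-1,a}=e^{as}\|\widetilde W(s)\|_\cH,\qquad \|\one_\Omega W\|_{0,b+r/2}^2\,dt\asymp e^{2bs}\|\widetilde W\|_{L^2(B)}^2\,ds .
\end{equation}

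\smallskip\noindent\textbf{Quasi-compactness.}
For $y\in C_c^\infty$ let $e^{s\cL}y\in C_c^\infty$ be the solution with datum $y$ and $G=0$. Apply \eqref{eq:identity} and Proposition \ref{prop:transport} with $(k-1,a)$ in place of $(k,b)$. By \eqref{eq:scaling},
\[
\|e^{s\cL}y\|_\cH\le Ce^{-as}\|y\|_\cH+C\|\mathcal C_sy\|_{L^2((0,s)\times B)},\qquad (\mathcal C_sy)(s')=e^{s'\cL}y|_B,
\]
with $C$ independent of $s$. By Gr\"onwall's inequality and density, $e^{s\cL}$ extends to a strongly continuous semigroup on $\cH$.

By the equation, $\mathcal C_s$ is bounded from $\cH$ to $H^1((0,s)\times B)$, so it is compact into $L^2$. Its norm is therefore at most $e^{-as}$ on the orthogonal complement of some finite dimensional subspace. Hence $e^{s\cL}$ lies within $2Ce^{-as}$ of an operator of finite rank, and the essential spectral radius of $e^\cL$ is at most $e^{-a}$.

The spectrum of $e^\cL$ in $\{|z|>e^{-a}\}$ thus consists of isolated eigenvalues of finite algebraic multiplicity (see \cite[Sections IV.1 and V.3]{EN}). Choose $b\in(a/2,a)$ so that the circle $|z|=e^{-b}$ misses the spectrum. Let $\Pi$ be the Riesz projection for the part of the spectrum outside this circle. It is real, has finite rank and commutes with the semigroup. For some $\lambda>0$,
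\begin{equation}\label{eq:dichotomy}
\|e^{s\cL}(1-\Pi)\|\les e^{-(b+\lambda)s},\qquad \|e^{-s\cL}\Pi\|\les e^{(b-\lambda)s}\qquad(s\ge0).
\end{equation}
By density, $\Pi$ maps $C_c^\infty$ onto its finite dimensional range. Choose $Y\subset C_c^\infty$ so that $\Pi:Y\to\operatorname{Ran}\Pi$ is bijective.

\smallskip\noindent\textbf{The map $\Lambda$.}
Take $\chi\in C_c^\infty(|X|<2R_0)$ with $\chi=1$ on $B$, and set $\widetilde G=re^{-rs}\chi G$. On the support of $\chi$ we have $\ell\asymp e^{-s}$, so $\int_0^\infty e^{2bs}\|\widetilde G\|_\cH^2\,ds\les\|G\|_\cG^2$. Define $\Lambda G\in Y$ by
\[
\Pi\Lambda G=-\int_0^\infty e^{-s\cL}\Pi\widetilde G(s)\,ds .
\]
This is a bounded map, by \eqref{eq:dichotomy}. The Duhamel solution with datum $\Lambda G$ and forcing $\widetilde G$ is
\[
\widehat W(s)=e^{s\cL}(1-\Pi)\Lambda G+\int_0^se^{(s-s')\cL}(1-\Pi)\widetilde G(s')\,ds'-\int_s^\infty e^{(s-s')\cL}\Pi\widetilde G(s')\,ds' .
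\]
By \eqref{eq:dichotomy} and Young's convolution inequality, $\int_0^\infty e^{2bs}\|\widehat W\|_\cH^2\,ds\les\|G\|_\cG^2$.

For $t\le T$, the difference $\widetilde W-\widehat W$ solves the homogeneous equation in $B$ with zero datum. On $\pa B$, with outer normal $n$, the boundary matrix is $R_0+rP(\bar U+\bar\theta\xi)\cdot n$. It is positive on $\cK$, by \eqref{eq:acoustic} and the choice of $R_0$. The $L^2(B)$ energy estimate therefore gives $\widetilde W=\widehat W$ in $B$, and we conclude by \eqref{eq:scaling}.
\end{proof}

We fix these $b,Y,\Lambda$, and a Euclidean norm $|\cdot|$ on $Y$.

\section{Estimates of the collision operator}\label{sec:coll}

\begin{theorem}[{\cite[Lemmas 3--5 and Corollary 1]{Guo}}]\label{thm:guo}
We have $\zeta\cdot A[\mu]\zeta\asymp[\zeta]^2$. The operator $L$ is symmetric, its kernel is $\cK$, and $\ang{Lg,g}\ge c|g^\perp|_\s^2$.
\end{theorem}

\begin{lemma}\label{lem:tri}
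For $\zeta,\zeta'\in\R^3$ and $j\le2$,
\begin{equation}\label{eq:A}
|\zeta\cdot A[\sqrt\mu\,g]\zeta'|\les|g|_2[\zeta][\zeta'],\qquad |\na_\xi^jA[\sqrt\mu\,g]|\les|g|_2\ang\xi^{\g+2-j}.
\end{equation}
Moreover
\begin{equation}\label{eq:tri}
|\Gamma(g,h)|_{-\s}\les|g|_2|h|_\s,\qquad Z_i\Gamma(g,h)=\Gamma(Z_ig,h)+\Gamma(g,Z_ih),
\end{equation}
and $L$ and $\Gamma$ act continuously on the Schwartz space and on $\sX$.
\end{lemma}

\begin{proof}
The matrix $\Phi$ is nonnegative, and
\[
8\pi\,\zeta\cdot\Phi(\xi-\xi')\zeta=|\xi-\xi'|^\g\,|(\xi-\xi')\times\zeta|^2\les\ang{\xi'}^{\g+2}[\zeta]^2 .
\]
Also $|\na^j\Phi(\xi)|\les|\xi|^{\g+2-j}$. Integration against $\sqrt\mu\,|g|(\xi')$ gives \eqref{eq:A}. Next,
\begin{equation}\label{eq:Gamma}
\Gamma(g,h)=Z\cdot\big(A[\sqrt\mu\,g]Zh+h\dv A[\sqrt\mu\,g]\big).
\end{equation}
By \eqref{eq:A} and \eqref{eq:vel},
\[
|\ang{\Gamma(g,h),\phi}|\les|g|_2\int\big([Zh]+\ang\xi^{\g/2+1}|h|\big)[Z^*\phi]\,d\xi\les|g|_2|h|_\s|\phi|_\s .
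\]
The identity in \eqref{eq:tri} is the Leibniz rule for $Q$, which holds because $Q$ commutes with translations. Continuity follows from this identity, \eqref{eq:Gamma}, \eqref{eq:A} and \eqref{eq:hermite}.
\end{proof}

\begin{lemma}\label{lem:coll}
For all $b_1,b_2\in\R$,
\begin{equation}\label{eq:product}
\|\Gamma(g,h)\|_{k,b_1+b_2,-\s}\les\|g\|_{k,b_1}\|h\|_{k,b_2,\s}.
\end{equation}
If $K$ is large, independently of $\e$, then
\begin{equation}\label{eq:coercive}
(\nu Lh,h)_t\ge c\,\e^{-1}\|h^\perp\|_{k,b+(r+a)/2,\s}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Expand $\na^j\Gamma(g,h)$ by the Leibniz rule and use \eqref{eq:tri}. In each term one factor carries at most $k-2$ derivatives, and we bound it by Lemma \ref{lem:norms}(ii). This proves \eqref{eq:product}.

Write $\|\cdot\|_{[j]}=\|\cdot\|_{j,b+(r+a)/2,\s}$. We have $(\nu Lh,h)_t=(\nu Lh^\perp,h^\perp)_t$. The function $\e\nu\in S^{-r-a}$ does not depend on $\e$, and $|Lh|_{-\s}\les|h|_\s$ by \eqref{eq:tri}. Apply Theorem \ref{thm:guo} to the terms where no derivative falls on $\nu$. This gives
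\[
\e(\nu Lh,h)_t\ge c\|h^\perp\|_{[k]}^2-C\|h^\perp\|_{[k-1]}\|h^\perp\|_{[k]}+cK\|h^\perp\|_{[0]}^2,
\]
with $c,C$ independent of $K$. Lemma \ref{lem:norms}(iii) now yields \eqref{eq:coercive}.
\end{proof}

We fix $K$ so that both \eqref{eq:transport} and \eqref{eq:coercive} hold.

\section{Construction of the blowup solution}\label{sec:blowup}

\subsection{Initial data and the proof of Theorem \ref{thm:main}}
For small $y\in\cK$, let $M[y]$ be the Maxwellian with the same mass, momentum and energy as $\mu+\sqrt\mu\,y$. Put $\Psi(y)=\mu^{-1/2}(M[y]-\mu)$. As long as the density and temperature of $M[y]$ lie in $[\frac23,\frac32]$, the map $\Psi$ is smooth with values in the Schwartz space, and
\[
\Psi(0)=0,\qquad P\Psi(y)=y .
\]
Fix a closed ball $\mathbb B\subset Y$ about $0$ so small that this applies to $y(x)$ for all $y\in\mathbb B$ and $x\in\R^3$. Every seminorm of $\Psi(y)$ in $\sX$ is then $O(|y|)$.

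\begin{theorem}\label{thm:g}
For every sufficiently small $\e$ there are $y\in\mathbb B$ and a solution $g\in C^\infty([0,1);\sX)$ of \eqref{eq:g} with $g(0)=\Psi(y)$, such that $\mu+\sqrt\mu\,g>0$ and
\begin{equation}\label{eq:pointwise}
\sup_\xi|\pa_x^\alpha\pa_\xi^\beta g(t,x,\xi)|\les\e\,\ell^{b-|\alpha|}\qquad\text{for }|\alpha|+|\beta|\le\mathsf n .
\end{equation}
It is the only solution in $C^\infty([0,1);\sX)$ with this datum.
\end{theorem}

The proof occupies the rest of the paper. We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $f$ by \eqref{eq:ansatz}. It is a smooth positive solution of \eqref{eq:landau}, and $f_{\rm in}=\kappa^{3/2}M[y(x)]((v-u)/\theta)$. At $t=0$ the functions $u$, $\theta$ and $1/\theta$ are bounded. For large $|x|$ we have $y=0$ and $(u,\theta)=(0,R_0^{1-r})$. This gives the claims on $f_{\rm in}$. By \eqref{eq:pointwise},
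\begin{equation}\label{eq:close}
|f-\kappa^{3/2}\mu(\xi)|\les\e\,\ell^b\sqrt{\mu(\xi)} .
\end{equation}
Since $\ell\les1$, the solution is bounded.

Let $x=(1-t)^{1/r}X$ and $v=(1-t)^{1/r-1}V$. For $t$ near $1$ we have $(u,\theta)=(u_*,\theta_*)$ at $x$. Hence $\xi=(V-\bar U(X))/\bar\theta(X)$ and $\ell\to0$. So \eqref{eq:close} proves (b), uniformly in $V$. The limits in (c) follow from \eqref{eq:close} and
\[
(\varrho,\mathsf m,\mathsf e)=\kappa^{3/2}\theta^3\int F\,\big(1,\ u+\theta\xi,\ |u+\theta\xi|^2\big)\,d\xi .
\]

By symmetry $\bar U(0)=0$, and the first equation of \eqref{eq:euler} at $x=0$ gives $\dv\bar U(0)=-3(r-1)/r\ne0$. So $\bar U(X_0)\ne0$ for some $|X_0|\le1$, which completes (c). For fixed $v$ we have $V=(1-t)^{1-1/r}v\to0$. Since the convergence in (b) is uniform in $V$,
\[
f\big(t,(1-t)^{1/r}X_0,v\big)-f(t,0,v)\longrightarrow\kappa^{3/2}\Big(\mu\big(\bar U(X_0)/\bar\theta(X_0)\big)-\mu(0)\Big)\ne0 .
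\]
This gives the blowup of every H\"older norm and, by the mean value theorem, of the gradient.

Finally fix $x\ne0$. By \eqref{eq:symbols}, $\ell(t,x)$ is bounded above and below for $t\in[0,1)$. So $u$, $1/\theta$ and all their derivatives are bounded at $x$. The chain rule and \eqref{eq:pointwise} give the last claim in (a).
\end{proof}

\subsection{The Galerkin system and the corrector}
For $N\ge3$ and $y\in\mathbb B$, consider the following problem for a $\cV_N$-valued function $g$:
\begin{equation}\label{eq:galerkin}
\pa_tg+\pi_N\big(\cT g+\nu Lg-\nu\Gamma(g,g)\big)=-\cE,\qquad g(0)=\pi_N\Psi(y).
\end{equation}
Note that $\cK\subset\cV_N$ and that $\cE$ takes values in $\cV_N$. The operators $u_j+\theta\pi_N\xi_j$ are symmetric on $\cV_N$, so \eqref{eq:galerkin} is a semilinear symmetric hyperbolic system. It has a maximal solution in $C^\infty([0,T_y);H^\infty(\R^3;\cV_N))$ with $T_y\le1$. If $T_y<1$, then $\|g(t)\|_{k,b}$ is unbounded on $[0,T_y)$, because $\ell$ is bounded above and below there.

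By Theorem \ref{thm:guo}, $L_N=\pi_NL$ is invertible on $\cV_N\cap\cK^\perp$, and $|L_N^{-1}\phi|_\s\les|\phi|_2$ uniformly in $N$. Set
\[
g_1=-\nu^{-1}L_N^{-1}\cE,\qquad h=g-g_1 .
\]
Then $Ph=Pg$, and
\begin{equation}\label{eq:h}
\pa_th+\pi_N(\cT h+\nu Lh)=\pi_N\big(\nu\Gamma(g,g)-(\pa_t+\cT)g_1\big).
\end{equation}
The corrector $g_1$ is a sum of a fixed number of terms $\e\,\phi(t,x)\psi(\xi)$, where $|\psi|_\s\les1$ and $\phi\in S^a$ is supported in $|x|\le6R_0$. In that region $\ell\asymp\ell_*$. Since $0<2(a-b)<r$, and by \eqref{eq:Tbound},
\begin{align*}
J(t)^2&:=\|g_1\|_{k,b+r/2,\s}^2+\|(\pa_t+\cT)g_1\|_{k,b-r/2,-\s}^2\\
&\les\e^2\int\ell_*^{2(a-b)-r-3}\,dx\les\e^2(1-t)^{\frac{2(a-b)}r-1}.
\end{align*}
Likewise $\|g_1\|_{k,b}^2\les\e^2\int_{|x|\le6R_0}\ell_*^{2(a-b)-3}dx$. Therefore
\begin{equation}\label{eq:g1}
\sup_{t<1}\|g_1\|_{k,b}^2+\int_0^1J^2\,dt\les\e^2 .
\end{equation}

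\subsection{The energy estimate}
Define
\[
D=\|Ph\|_{k,b+r/2}^2+\e^{-1}\|h^\perp\|_{k,b+(r+a)/2,\s}^2,\qquad E_y(t)=\sup_{t'\le t}\|h(t')\|_{k,b}^2+\int_0^tD\,dt',
\]
and put $E_y(t)=\infty$ for $t\ge T_y$. By Lemma \ref{lem:norms}(i),
\begin{equation}\label{eq:micro}
\|h^\perp\|_{k,b+r/2,\s}^2\les\e D,\qquad \|h\|_{k,b+r/2,\s}^2\les D .
\end{equation}

\begin{lemma}\label{lem:energy}
If $\e$ is small and $E_y(T)\le\e^{3/2}$, then
\[
E_y(T)\les|y|^2+\e^2+\int_0^T\|\one_\Omega Pg\|_{0,b+r/2}^2\,dt .
\]
\end{lemma}

\begin{proof}
Take the inner product $(\cdot,\cdot)_t$ of \eqref{eq:h} with $h$. The projection $\pi_N$ drops out. By \eqref{eq:identity}, \eqref{eq:transport}, \eqref{eq:coercive} and \eqref{eq:micro},
\[
\frac12\frac d{dt}(h,h)_t+(c-C\e)D\le C\|\one_\Omega Pg\|_{0,b+r/2}^2+CJD^{1/2}+(\nu\Gamma(g,g),h)_t .
\]
Since $P\Gamma(g,g)=0$, we may replace $h$ by $h^\perp$ in the last term. Since $b>a/2$, we have $\|g\|_{k,a/2}\les\|g\|_{k,b}\les\e^{3/4}$. So \eqref{eq:product} bounds that term by
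\[
C\e^{-1}\|g\|_{k,a/2}\,\|g\|_{k,b+r/2,\s}\,\|h^\perp\|_{k,b+(r+a)/2,\s}\les\e^{1/4}(D^{1/2}+J)D^{1/2}.
\]
For small $\e$, Young's inequality gives
\[
\frac d{dt}(h,h)_t+cD\les\|\one_\Omega Pg\|_{0,b+r/2}^2+J^2 .
\]
Integrate in time, using \eqref{eq:g1} and $\|h(0)\|_{k,b}\les|y|+\e$.
\end{proof}

\subsection{The fixed point argument}

\begin{proposition}\label{prop:galerkin}
Let $\e$ be small. For every $N\ge3$ there is $y\in\mathbb B$ with $|y|\les\e$ for which the solution of \eqref{eq:galerkin} exists on $[0,1)$ and satisfies $\sup_{t<1}\|g(t)\|_{k,b}\les\e$.
\end{proposition}

\begin{proof}
Applying $P$ to \eqref{eq:galerkin}, we see that $W=Pg$ solves
\[
\pa_tW+P\cT W=-P\cT g^\perp,\qquad W(0)=y .
\]
Let $\varphi:[0,\infty]\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For $y\in\mathbb B$ set
\[
G_y(t)=-\varphi\big(\e^{-3/2}E_y(t)\big)\,P\cT g^\perp(t),
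\]
with $G_y(t)=0$ for $t\ge T_y$. Since $g^\perp=h^\perp+g_1$, the estimates \eqref{eq:Tbound}, \eqref{eq:micro} and \eqref{eq:g1} give
\begin{equation}\label{eq:Gy}
\|G_y\|_\cG^2\les\int_{\{E_y\le2\e^{3/2}\}}(\e D+J^2)\,dt\les\e^{5/2}+\e^2\les\e^2 .
\end{equation}
So $y\mapsto\Lambda G_y$ maps $\mathbb B$ into itself when $\e$ is small.

This map is continuous. Indeed, let $y_n\to y$. If $t<T_y$, continuous dependence on the data gives $G_{y_n}(t)\to G_y(t)$ in $H^{k-1}$. If $T_y\le t<1$, then $E_y(t')>2\e^{3/2}$ for some $t'<T_y$. The same holds for $y_n$ when $n$ is large, so $G_{y_n}(t)=0=G_y(t)$. Thus $G_{y_n}\to G_y$ at every time. By \eqref{eq:Gy} the convergence holds weakly in $\cG$. Since $\Lambda$ has finite rank, $\Lambda G_{y_n}\to\Lambda G_y$.

Brouwer's theorem provides $y\in\mathbb B$ with $y=\Lambda G_y$. By \eqref{eq:Gy} we have $|y|\les\e$, and so $E_y(0)\les\e^2$. Suppose that $E_y(T)\le\e^{3/2}$. Then $G_y=-P\cT g^\perp$ on $[0,T]$, and Proposition \ref{prop:select} applies to $W$. Together with Lemma \ref{lem:energy} and \eqref{eq:Gy}, it gives
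\[
E_y(T)\le C\e^2\le\tfrac12\e^{3/2}.
\]
By continuity, $E_y\le C\e^2$ on $[0,T_y)$. Hence $T_y=1$, and \eqref{eq:g1} gives the bound on $g$.
\end{proof}

\section{Regularity, passage to the limit, and positivity}\label{sec:reg}

\subsection{Higher derivatives}
Let $g$ be the solution from Proposition \ref{prop:galerkin}, and put $\omega=\e\ell^b$. By Lemma \ref{lem:norms}(ii), and because $b<a$,
\begin{equation}\label{eq:omega}
\ell^j|\na^jg|_2\les\omega\les\e\quad(j\le k-2),\qquad \ell^{-r}\les\omega\nu .
\end{equation}
For small $\e$, Theorem \ref{thm:guo}, \eqref{eq:vel} and \eqref{eq:tri} then give, at every $(t,x)$ and for every Schwartz function $z(\xi)$,
\begin{equation}\label{eq:garding}
\big\langle H\cdot Zz+\nu Lz-\nu\Gamma(g,z),z\big\rangle\ge c\nu|z|_\s^2-C\nu|Pz|_2^2 .
\end{equation}
Define functions of $(t,x)$ by
\[
\fe_n^2=\sum_{|\alpha|+|\beta|\le n}\ell^{2|\alpha|}|\pa_x^\alpha Z^\beta g|_2^2,\qquad \fd_n^2=\sum_{|\alpha|+|\beta|\le n}\ell^{2|\alpha|}|\pa_x^\alpha Z^\beta g|_\s^2,\qquad \fd_{-1}=0 .
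\]

\begin{lemma}\label{lem:reg}
If $\e$ is small, then $\fe_{k-3}\les\omega$ on $[0,1)\times\R^3$. Moreover, for each such $\e$ and each $T<1$, the solution $g$ is bounded in $C([0,T];\sX)$ uniformly in $N$.
\end{lemma}

\begin{proof}
Let $z=\pa_x^\alpha Z^\beta g$ with $|\alpha|+|\beta|\le n$. Apply $\pa_x^\alpha Z^\beta$ to \eqref{eq:galerkin} and pair with $z$ in $L^2_\xi$. By \eqref{eq:hermite} the projection drops out, and
\[
\tfrac12\pa_t|z|_2^2+\ang{v\cdot\na z,z}+\big\langle H\cdot Zz+\nu Lz-\nu\Gamma(g,z),z\big\rangle=\ang{\mathcal R,z}.
\]
To bound the remainder $\mathcal R$, recall that the $Z_i$ commute, that $[Z_i,\xi_j]=-\delta_{ij}$, and that $\pa_x$ and $Z$ both obey the Leibniz rule on $\Gamma$. By \eqref{eq:vel} and \eqref{eq:tri}, the contributions to $\ell^{|\alpha|}|\mathcal R|_{-\s}$ are bounded, up to constants depending on $n$, by
\begin{itemize}
\item $\ell^{-r}\one_{|x|\le6R_0}$ for the forcing $\cE$;
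\item $\ell^{-r}\fe_n$ for the commutator with $v\cdot\na$;
\item $\ell^{-r}\fd_{n-1}$ for the commutator with $H\cdot Z$;
\item $\nu\sum_{j<n}(1+\fe_{n-j})\fd_j$ for the remaining collision terms.
\end{itemize}
Also $|Pz|_2\les_n|\pa_x^\alpha g|_2$, as one sees by moving $Z^\beta$ onto a basis of $\cK$. By \eqref{eq:garding}, \eqref{eq:omega} and Young's inequality,
\begin{equation}\label{eq:master}
\begin{aligned}
&\ell^{2|\alpha|}\Big(\pa_t|z|_2^2+2\ang{v\cdot\na z,z}+c\nu|z|_\s^2\Big)\\
&\qquad\le C_n\nu\Big(\ell^{|\alpha|}|\pa_x^\alpha g|_2+\omega\big(\one_{|x|\le6R_0}+\fe_n\big)+\sum_{j<n}(1+\fe_{n-j})\fd_j\Big)^2 .
\end{aligned}
\end{equation}
The smallness of $\e$ required so far does not depend on $n$.

\smallskip\noindent\textbf{The pointwise bound.}
Fix $x$ and let $n\le k-3$. At $t=0$ we have $\fe_{k-3}\les|y|\les\omega$. As long as $\fe_{k-3}(t,x)\le1$, the right side of \eqref{eq:master} is $O(\nu(\omega^2+\fd_{n-1}^2))$.

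A derivative of order $n+1$ either contains a factor $Z_i$ or is purely spatial. So \eqref{eq:vel} and \eqref{eq:omega} give $\fe_{n+1}\les\fd_n+\omega$, and
\[
\ell^{2|\alpha|}|\ang{v\cdot\na z,z}|\les\ell^{-r}\fe_{n+1}\fd_n\les\e\nu(\fd_n^2+\omega^2).
\]
Also $|\pa_t\log\ell|\les\e\nu$ and $\fe_n\le\fd_n$. Divide \eqref{eq:master} by $\omega^2$ and sum over $\alpha,\beta$. For small $\e$ we obtain
\[
\pa_t(\fe_n/\omega)^2+\tfrac c2\,\nu\,(\fd_n/\omega)^2\le C\nu\big(1+(\fd_{n-1}/\omega)^2\big).
\]
For a small fixed $\lambda>0$, the sum $\Sigma=\sum_{n\le k-3}\lambda^n(\fe_n/\omega)^2$ thus satisfies $\pa_t\Sigma\le\nu(C'-\frac c4\Sigma)$. Hence $\Sigma\le\max(\Sigma(0),4C'/c)\les1$. In particular $\fe_{k-3}\les\e$, so the condition $\fe_{k-3}\le1$ persists for all $t<1$.

\smallskip\noindent\textbf{Bounds of all orders.}
Now let constants depend on $\e$, $T$ and $n$, so that $\ell\asymp\nu\asymp1$. Write $\|\cdot\|$ for the norm of $L^2_x$. We claim that $\|\fe_{n-j}\fd_j\|\les(1+\|\fe_n\|)\|\fd_{n-1}\|$ for $j<n$. If $n\le3$, use $\fe_n\le1$, which holds because $k\ge6$. If $n\ge4$, apply $H^2\subset L^\infty$ to the first factor when $j\ge2$, and to the second when $j\le1$.

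Integrate \eqref{eq:master} in $x$ after dividing by $\ell^{2|\alpha|}$. The transport term becomes $-\int\ang{(\dv_xv)z,z}\,dx=O(\|\fe_n\|\|\fd_n\|)$. So $\mathcal N_n=\sum_{|\alpha|+|\beta|\le n}\|\pa_x^\alpha Z^\beta g\|_{L^2(\R^6)}^2\asymp\|\fe_n\|^2$ satisfies
\[
\frac d{dt}\mathcal N_n+c\|\fd_n\|^2\les(1+\mathcal N_n)(1+\|\fd_{n-1}\|^2).
\]
Gr\"onwall's inequality and induction on $n$ bound $\sup_{[0,T]}\mathcal N_n+\int_0^T\|\fd_n\|^2dt$ uniformly in $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:g}}\mbox{}

\smallskip\noindent\textbf{Existence.}
Let $g_N$ and $y_N$ be given by Proposition \ref{prop:galerkin}. The projections $\pi_N$ are uniformly bounded on $\sX$. So Lemma \ref{lem:reg}, Lemma \ref{lem:tri} and \eqref{eq:galerkin} bound every $\pa_t^ig_N$ in $C([0,T];\sX)$, for each $T<1$. By the Arzel\`a--Ascoli theorem, along a subsequence $y_N\to y$ in $Y$, and $g_N\to g$ with all derivatives, locally uniformly in $(t,x)$ with values in the Schwartz space. Since $\pi_N$ tends strongly to the identity, $g$ solves \eqref{eq:g} with $g(0)=\Psi(y)$. It belongs to $C^\infty([0,1);\sX)$ and inherits the bound $\fe_{k-3}\les\e\ell^b$. This bound, \eqref{eq:hermite} and the embedding $H^2_\xi\subset L^\infty_\xi$ give \eqref{eq:pointwise}.

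\smallskip\noindent\textbf{Uniqueness.}
If $g'$ is another solution with the same datum, then $z=g'-g$ satisfies
\[
\pa_tz+\cT z+\nu Lz-\nu\Gamma(g,z)=\nu\Gamma(z,g').
\]
On $[0,T]$ the functions $\nu$, $1/\nu$ and $|g'|_\s$ are bounded. So \eqref{eq:garding}, \eqref{eq:tri} and Young's inequality give $\frac d{dt}\|z\|_{L^2(\R^6)}^2\le C\|z\|_{L^2(\R^6)}^2$, with $C$ depending on $T$, $\e$ and $g'$. Hence $z=0$.

\smallskip\noindent\textbf{Positivity.}
We use a Gaussian barrier, as in \cite{DV,BCGJVY}. Fix $T<1$, and let $F=\mu+\sqrt\mu\,g$ and $A=A[F]$. Equation \eqref{eq:F} says that $\cP F=0$, where
\[
\cP=\pa_t+v\cdot\na-H\cdot\na_\xi-\nu\big(A:\na_\xi^2-\dv_\xi\dv_\xi A\big).
\]
Since $|g|_2\les\e$, Theorem \ref{thm:guo} and \eqref{eq:A} give $\zeta\cdot A\zeta\asymp[\zeta]^2$. Hence
\[
\operatorname{tr}A\asymp\ang\xi^{\g+2},\qquad \xi\cdot A\xi\asymp\ang\xi^\g|\xi|^2,\qquad|\dv_\xi\dv_\xi A|\les\ang\xi^\g .
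\]
Also $|H|\les\nu\ang\xi^2$. For $m\ge2$, let $F_-=c_1e^{-\lambda t-m|\xi|^2/2}$ and $F_+=e^{\lambda t}\ang\xi^{-m}$. Direct differentiation gives
\begin{align*}
\cP F_-/F_-&\le-\lambda+\nu\ang\xi^\g\big(Cm\ang\xi^2-cm^2|\xi|^2\big),\\
\cP F_+/F_+&\ge\lambda+\nu\big((cm-C)\ang\xi^\g-Cm^2\ang\xi\big).
\end{align*}
Recall that $\g>1$ and that $\nu$ is bounded on $[0,T]$. Choosing first $m$ and then $\lambda$ large, we get $\cP F_-\le0<\cP F_+$ on $[0,T]\times\R^6$. Choose $c_1>0$ so small that $F_-\le\mu$ and $F_-(0)\le M[y]=F(0)$.

We claim that $F\ge F_-$. The ratio $(F-F_-)/F_+$ is nonnegative at $t=0$. It is also at least $-\ang\xi^m\sqrt\mu\,|g|$, which tends to $0$ as $|x|+|\xi|\to\infty$, uniformly on $[0,T]$. If its infimum were $-\iota<0$, it would be attained at a point with $t>0$. The function $F-F_-+\iota F_+$ would then be nonnegative and vanish at that point. This forces $\cP(F-F_-+\iota F_+)\le0$ there, contradicting $\cP F_-\le0<\cP F_+$. So $F\ge F_->0$ on $[0,T]$. Since $T<1$ was arbitrary, the proof is complete. \qed

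\end{document}
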